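\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\PU}{PU}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\coker}{coker}
\newcommand{\U}{\mathrm U}
\newcommand{\G}{\mathrm G}
\newcommand{\hG}{\widehat{\mathrm G}}
\newcommand{\bG}{\overline{\mathrm G}}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\p}{\mathfrak p}
\newcommand{\fa}{\mathfrak a}
\newcommand{\nb}{\mathfrak n}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
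\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}

\title{Minimal covolumes in $\PU(n,1)$ via determinants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the theorems of Emery and Stover on nonuniform arithmetic lattices of minimal covolume in $\PU(n,1)$. The determinant of a unitary similitude takes the place of Galois cohomology, and a single class number governs both the minimal covolume and its multiplicity. Their bounds for the multiplicity become exact formulas. For $n \equiv 3 \pmod 4$ their value of the minimal covolume needs an extra factor, which we compute. As a result, the smallest lattice in $\PU(3,1)$ comes from $\Q(i)$. In all other dimensions $n \ge 2$ the smallest lattices come from $\Q(\sqrt{-3})$, as they state.
\end{abstract}

\section{Introduction}\label{intro}

Prasad's volume formula \cite{Prasad} has made it possible to find the smallest arithmetic quotients of many symmetric spaces, for example the real hyperbolic spaces \cite{Bel,BE}. For noncompact quotients of complex hyperbolic $n$-space, the problem was treated by Stover \cite{Stover} when $n=2$ and by Emery and Stover \cite{ES} in general. The formula applies to principal arithmetic subgroups of $\SU(n,1)$, so the main work lies in passing to maximal lattices in $\PU(n,1)$ and counting them. This paper gives an elementary way to make that passage.

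Let $n \ge 2$. Each nonuniform arithmetic lattice $\Gamma<\PU(n,1)$ arises from a hermitian form over an imaginary quadratic field $\ell$, with which it is said to be \emph{associated}. We measure covolume by $|\chi(\Gamma)|$, where $\chi$ is Wall's Euler--Poincar\'e characteristic. As in \cite{ES}, we write $\nu_\ell(n)$ for the least covolume of a lattice associated with $\ell$, and $\nb_\ell(n)$ for the number of isomorphism classes that attain it.

Let $-D_\ell$ be the discriminant of $\ell$, let $r_\ell$ be the number of its prime divisors, and let $L_\ell=\zeta_\ell/\zeta$. Write $\cC$ for the class group and $h_{\ell,k}=[\cC:\cC^k]$, which is also the number of classes killed by $k$. Finally, put
\[
Z_\ell(n)=f_1f_2\cdots f_n,\qquad
f_j=\begin{cases}|\zeta(-j)|& j\text{ odd},\\ |L_\ell(-j)|& j\text{ even}.\end{cases}
\]

\begin{thm}\label{thm:even}
For even $n$, the lattices associated with $\ell$ form one commensurability class, and
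\[
\nu_\ell(n)=\frac{n+1}{2^n h_{\ell,n+1}}\,Z_\ell(n),\qquad
\nb_\ell(n)=2^{r_\ell-1}(h_{\ell,n+1}+1).
\]
\end{thm}

This is \cite[Thm.~1.1]{ES}, with an exact count in place of bounds. (We refer throughout to the arXiv version of \cite{ES}.) Since $r_\ell$ is unbounded, one recovers arbitrarily large families of nonisomorphic maximal lattices of equal covolume.

\begin{thm}\label{thm:odd}
Let $n=2m-1\ge3$. Then
\[
\nu_\ell(n)=\beta\,\frac{2(n+1)}{2^n h_{\ell,m}}\,Z_\ell(n).
\]
Here $\beta=1$ if $n\equiv1\pmod 4$. If $n\equiv3\pmod4$, then $\beta$ is the least of the numbers
\[
\beta_p=\begin{cases}(p^{2m}-1)/(p+1)& p\text{ inert in }\ell,\\ o_p\,(p^m-1)/2& p\text{ ramified in }\ell,\end{cases}
\]
where $o_p\in\{1,2\}$ is the order in $\cC/\cC^m$ of the prime above $p$. If $n\equiv1\pmod4$ or $r_\ell=1$, then $\nb_\ell(n)=(h_{\ell,m}+1)/2$.
\end{thm}

For $n\equiv1\pmod4$, genus theory gives $h_{\ell,n+1}=2^{r_\ell-1}h_{\ell,m}$. We thus obtain \cite[Thm.~1.3]{ES}, and the divisor $\epsilon_\ell(n)$ of $2^{r_\ell}$ left undetermined there equals $2^{r_\ell}$. For $n\equiv3\pmod4$ the multiplicity bounds of that theorem also follow, but its volume formula is false as stated. It is computed in a group that is quasi-split at every prime, and Hilbert reciprocity excludes such a group in these dimensions (\S\ref{ss:forms}). The factor $\beta$ changes the smallest field in exactly one dimension.

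\begin{thm}\label{thm:smallest}
For $n\ne3$, the nonuniform arithmetic lattices of least covolume in $\PU(n,1)$ are associated with $\Q(\sqrt{-3})$. For $n=3$ they are associated with $\Q(i)$ and have $\chi=-1/1920$. They form two isomorphism classes if $n$ is even, and one if $n$ is odd.
\end{thm}

This proves \cite[Thm.~1.4]{ES} for $n\ne3$, settles the count left open there for $n\equiv7\pmod8$, and corrects the case $n=3$. The remaining results of \cite{ES} hold unchanged.

\begin{thm}\label{thm:overall}
Over all $n\ge2$, both $|\chi|$ and the volume in holomorphic curvature $-1$ are minimized by the smallest lattice in $\PU(9,1)$, and by no other. It has $\chi=-809/5{,}746{,}705{,}367{,}040$. For each $\ell$, the ratio $\nu_\ell(n+1)/\nu_\ell(n)$ grows super-exponentially.
\end{thm}

Here is how the two proofs compare. In \cite{ES} the index of a principal lattice in its normalizer is found from the Galois cohomology of the center and its action on local Dynkin diagrams. A second cohomological computation, using the Grunwald--Wang theorem, bounds a class number. Minimality within a commensurability class is quoted from \cite{Emery}. We instead send a similitude to an ideal made from its determinant. Counting orders in one diagram then shows that the index \emph{is} the class number, up to elementary factors (Proposition~\ref{prop:main}). This holds for the stabilizer of any coherent family of points in the buildings, so minimality reduces to inspecting a five-line table. Beyond classical algebraic number theory, we rely on Prasad's formula, basic Bruhat--Tits theory, strong approximation and rigidity, all of which \cite{ES} also uses.

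Several ingredients have precedents. The study of maximal lattices through strong approximation and types of parahoric subgroups is due to Rohlfs \cite{Rohlfs} and Borel--Prasad \cite{BP}. Shimura \cite{Shimura} used determinants to find class numbers of indefinite hermitian lattices. Our index identity is a concrete counterpart of Ono's comparison of Tamagawa numbers under isogeny \cite{Ono}, although we do not use that theorem. Local factors like those in \S\ref{ss:local} appear in \cite{GHY,MO}.

We set up the local theory in \S\ref{arithmetic}, compute covolumes in \S\ref{covolumes}, and count lattices in \S\ref{multiplicities}. In \S\ref{growth} we prove Theorem~\ref{thm:overall} and check the case $n=3$ against Deligne--Mostow volumes.

\section{Arithmetic subgroups of $\PU(n,1)$}\label{arithmetic}

Throughout, $N=n+1$, $e=\gcd(2,N)$ and $m=N/e$. When two alternatives are joined by ``resp.'', the first is for $N$ odd and the second for $N$ even.

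\subsection{Hermitian forms}\label{ss:forms}

Let $V$ be a hermitian space over $\ell$ of signature $(n,1)$. Let $\G=\SU(V)$, let $\hG$ be the group of similitudes of $V$, with multiplier $\mu$, and let $\bG$ be the adjoint group. Then $\bG(\R)=\PU(n,1)$. For $F=\Q$ or $\Q_p$ we put $\ell_F=\ell\otimes F$, so that $\bG(F)=\hG(F)/\ell_F^\times$ by Hilbert's Theorem~90. Up to conjugacy, the lattices associated with $\ell$ are the arithmetic subgroups of the groups $\bG$. They lie in $\bG(\Q)$ because $\bG$ is adjoint \cite{Borel}.

A hermitian space over $\ell_F$ is determined by its dimension, its determinant modulo norms and, if $F=\Q$, its signature \cite[Ch.~10]{Scharlau}. Let $T$ be the set of primes at which $\G$ is not quasi-split. If $N$ is odd, then $V$ is unique up to scaling and $T=\emptyset$.

If $N$ is even, a sum of $m$ hyperbolic planes has determinant $(-1)^m$. Hence $T$ is the set of primes where $(-1)^m\det V$ is not a local norm. This number has sign $(-1)^{m+1}$. By Hilbert reciprocity and the Hasse norm theorem, the groups $\G$ therefore correspond bijectively to the finite sets $T$ of nonsplit primes such that
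\begin{equation}\label{eq:parity}
|T|\text{ is even if }n\equiv1\!\!\pmod 4,\qquad |T|\text{ is odd if }n\equiv3\!\!\pmod 4.
\end{equation}

\subsection{The determinant}\label{ss:det}

A similitude satisfies $\det g\cdot\overline{\det g}=\mu(g)^N$. Define a homomorphism $\delta$ on $\hG(F)$ by
\[
\begin{array}{ll}
\delta(g)=\det(g)\,\mu(g)^{-n/2}\in\ell_F^\times & (N\text{ odd}),\\[3pt]
\delta(g)=(\mu(g),z)\in F^\times\times\ell_F^\times/F^\times,\ \text{ where } z/\bar z=\det(g)\,\mu(g)^{-m} & (N\text{ even}).
\end{array}
\]
In the first case $\delta(g)\overline{\delta(g)}=\mu(g)$, so in both cases the kernel is $\G(F)$. A scalar $w$ has $\delta(w)=w(w/\bar w)^{n/2}$, resp.\ $(w\bar w,w^m)$.

Every element of norm $1$ is the determinant of a complex reflection. For $N$ even, multiplying the form by $c\in F^\times$ preserves its isometry class, provided that $c>0$ when $F=\Q$. It follows that $\delta$ is onto for $F=\Q_p$, and that
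\[
A:=\delta(\hG(\Q))=\ell^\times,\quad\text{resp.}\quad \Q_{>0}\times\ell^\times/\Q^\times .
\]

Let $I$ and $I_\Q\subset I$ be the groups of fractional ideals of $\ell$ and $\Q$, and put
\[
X=I,\quad\text{resp.}\quad I_\Q\times I/I_\Q .
\]
Write $I=\bigoplus I_p$ and $X=\bigoplus X_p$, the sums being over rational primes. Passing from numbers to ideals gives a map $\dv:A\to X$ whose kernel $E$ has order $|\cO_\ell^\times|/e$. Its cokernel is $\cC$, through the map $\cl:X\to\cC$ that takes the class of the last coordinate. Set $\theta=\dv\circ\,\delta$, and define the surjection $\theta_p:\hG(\Q_p)\to X_p$ in the same way.

On scalars, $\theta$ is induced by the map
\[
s:I\to X,\qquad s(\fa)=\fa\,(\fa/\bar\fa)^{n/2},\quad\text{resp.}\quad(\fa\bar\fa,\fa^m),
\]
and $\cl s(\fa)$ is the class of $\fa^m$. The map $s$ is injective, and
\begin{equation}\label{eq:index}
[X_p:s(I_p)]=N\text{ if $p$ splits},\qquad [X_p:s(I_p)]=e\text{ otherwise}.
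\end{equation}
Indeed, for split $p$ the group $s(I_p)\subset\Z^2$ is spanned by $(\frac n2+1,-\frac n2)$ and $(-\frac n2,\frac n2+1)$, resp.\ by $(1,\pm m)$. For nonsplit $p$ and $N$ odd, $s$ is the identity on $I_p$. For $N$ even, $s(I_p)$ is generated by $2\in\Z$ if $p$ is inert, and by $(1,m)\in\Z\times\Z/2$ if $p$ is ramified.

\subsection{Local factors}\label{ss:local}

Our reference for this subsection is \cite{Tits}. The group $\hG(\Q_p)$ acts on the building $\cB_p$ of $\G$ over $\Q_p$, with scalars acting trivially. The stabilizer $P_x$ of a point $x\in\cB_p$ in $\G(\Q_p)$ is parahoric. Let $M_x$ be its reductive quotient over $\F_p$. Let $X_p(x)\supset s(I_p)$ be the image under $\theta_p$ of the stabilizer of $x$ in $\hG(\Q_p)$. We attach to $x$ the two numbers
\[
\lambda_p(x)=\frac{|\cM_p(\F_p)|'}{|M_x(\F_p)|'},\qquad \omega_p(x)=[X_p(x):s(I_p)].
\]
Here $|\cdot|'$ is the part of the order prime to $p$, and $\cM_p$ is $\SL_N$, $\SU_N$ or $\Sp_{2\lfloor N/2\rfloor}$ according as $p$ is split, inert or ramified.

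\begin{lem}\label{lem:orbits}
For $g\in\hG(\Q_p)$, we have $gx\in\G(\Q_p)x$ if and only if $\theta_p(g)\in X_p(x)$. If $p\in T$ is ramified, then $X_p(x)=X_p$ for every $x$.
\end{lem}

\begin{proof}
Necessity is clear. For sufficiency we may multiply $g$ by an element fixing $x$ and assume that $\theta_p(g)$ is trivial, so that $\delta(g)$ is represented by units. It is then enough to find $k$ fixing $x$ with $\delta(k)=\delta(g)$, since $gk^{-1}\in\G(\Q_p)$.

The point $x$ lies in the apartment of a maximal split torus. A compact subgroup of $\hG(\Q_p)$ centralizing this torus acts on the apartment by translations, and so fixes $x$. If $p$ splits, then $\hG(\Q_p)\cong\GL_N(\Q_p)\times\Q_p^\times$, and the diagonal elements with unit entries supply $k$.

Otherwise the torus comes from an orthogonal decomposition of $V\otimes\Q_p$ into an anisotropic space $V_0$ and at least one hyperbolic plane, each plane having a basis of isotropic vectors. Take the compact group of similitudes that preserve $V_0$ and multiply each of these vectors by a unit. It contains the unit scalars and, for each unit $a$, the isometry $\diag(a,\bar a^{-1})$ of one plane, of determinant $a/\bar a$. For $N$ odd these give all unit values of $\delta$. For $N$ even we also need the values $(c,1)$ with $c\in\Z_p^\times$. Use $\diag(c,1)$ on each plane and, if $V_0\neq0$, a similitude of the plane $V_0$ with $\delta=(c,1)$. The latter exists by the argument of \S\ref{ss:det}.

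If $p\in T$ is ramified, then $V_0\ne0$ and our compact group contains $\U(V_0)$. Its image $0\times\Z/2$ generates $X_p$ together with $s(I_p)$.
\end{proof}

The \emph{types} of vertices are their $\G(\Q_p)$-orbits. By the lemma, for a vertex $x$,
\begin{equation}\label{eq:omega}
\omega_p(x)=[X_p:s(I_p)]\,\big/\,\#\{\text{types in }\hG(\Q_p)x\}.
\end{equation}
The table below lists the types. The groups $M_x$ are read off, up to isogeny, from the local Dynkin diagrams \cite[\S\S3.5, 4.2, 4.3]{Tits}, which cover $p=2$ as well. The last column follows from the orders of the finite classical groups, and $\binom ka_t$ is the Gaussian binomial coefficient.
\[
\renewcommand{\arraystretch}{1.35}
\begin{array}{l|l|l|l}
p&\text{types}&M_x&\lambda_p(x)\\ \hline
\text{split}&N\text{ types}&\SL_N&1\\
\text{inert}&0\le a\le N&\mathrm S(\U_a\times\U_{N-a})&\bigl|\binom Na_{-p}\bigr|\\
\text{ram., $N$ odd}&0\le a\le n/2&\SO_{2a+1}\times\Sp_{n-2a}&\binom{n/2}a_{p^2}\\
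\text{ram., $N$ even, }p\notin T&a=0,\ 2\le a\le m&\SO^+_{2a}\times\Sp_{N-2a}&(p^a+1)\binom ma_{p^2}\\
\text{ram., }p\in T&1\le a\le m&\SO^-_{2a}\times\Sp_{N-2a}&(p^a-1)\binom ma_{p^2}
\end{array}
\]
In the second row, $a$ is even if $p\notin T$ and odd if $p\in T$. In the fourth row there are two types with $a=0$, and for them $\lambda_p=1$ in place of the displayed value.

By \cite[\S2.5]{Tits}, $\hG(\Q_p)$ is transitive on the types in the first row. It exchanges $a$ and $N-a$ in the second row when $N$ is even, and it exchanges the two types $a=0$ in the fourth. In the third row the local Dynkin diagram has no symmetry, so every automorphism of $\G$ preserves the types.

Call $x\in\cB_p$ \emph{optimal} if it minimizes $\lambda_p(x)/\omega_p(x)$, and let $\rho_p$ be the minimum.

\begin{lem}\label{lem:local}
We have
\[
\rho_p=\begin{cases}1&p\notin T,\\ (p^N-1)/(p+1)&p\in T\text{ inert},\\ (p^m-1)/2&p\in T\text{ ramified}.\end{cases}
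\]
The optimal points are vertices. They form two $\hG(\Q_p)$-orbits if $N$ is odd and $p$ is ramified, and one orbit otherwise. They have $\omega_p=1$ unless $p\in T$ is ramified.
\end{lem}

\begin{proof}
If $x$ is not a vertex, then $P_x$ is a proper subgroup of $P_v$ for some vertex $v$, and $\lambda_p(x)/\lambda_p(v)=[P_v:P_x]$ is the index of a proper parabolic subgroup of $M_v(\F_p)$. This index is at least $p+1>e$, and at least $(p^N-1)/(p-1)>N$ if $p$ splits. By \eqref{eq:index} it exceeds $\omega_p(x)$, so $x$ is not optimal.

For vertices we use \eqref{eq:omega} and the table. In the first row $\lambda_p=\omega_p=1$. In the remaining rows $\omega_p\le e$, and $\omega_p=1$ on the types that are exchanged.

In the second row put $u_i=p^i-(-1)^i$, a nondecreasing sequence. The numbers
\[
b_a=\Bigl|\binom Na_{-p}\Bigr|=\prod_{i=1}^a \frac{u_{N+1-i}}{u_i}
\]
satisfy $b_a=b_{N-a}$ and are nondecreasing for $a\le N/2$. Also $b_0=1$ and $b_1\ge u_3/u_1\ge3$. For $N\ge6$ we have $b_2/b_1\ge u_5/u_2>2$. So the optimal types are those with $a\in\{0,N\}$ if $p\notin T$, and those with $a\in\{1,N-1\}$ if $p\in T$.

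In the third row the optimal types are $a=0$ and $a=n/2$. In the fourth they are the two with $a=0$, as the others have $\lambda_p\ge5$. In the fifth, $\omega_p=2$ by Lemma~\ref{lem:orbits}. There $a=m$ gives $\lambda_p=p^m-1$, whereas $a<m$ gives
\[
\lambda_p\ge(p-1)\binom m1_{p^2}=(p^m-1)\,\frac{p^m+1}{p+1}>p^m-1.\qedhere
\]
\end{proof}

\section{Covolumes of nonuniform lattices}\label{covolumes}

\subsection{Principal arithmetic lattices}

An $\cO_\ell$-lattice in $V$ defines a hyperspecial vertex of $\cB_p$ for almost all $p$. A family $x=(x_p)\in\prod\cB_p$ is \emph{coherent} if $x_p$ is this vertex for almost all $p$. At such primes $x_p$ is optimal and $\lambda_p=\omega_p=1$. Let $\Lambda_x$, $\widehat\Gamma_x$ and $\Gamma_x=\widehat\Gamma_x/\ell^\times$ be the stabilizers of $x$ in $\G(\Q)$, $\hG(\Q)$ and $\bG(\Q)$. The groups $\Lambda_x$ and $\Gamma_x$ are arithmetic.

Every arithmetic subgroup $\Gamma<\bG(\Q)$ lies in some $\Gamma_x$. Indeed, a subgroup of finite index in $\Gamma$ comes from automorphisms of the $\cO_\ell$-lattice. So $\Gamma$ fixes the hyperspecial vertex for almost all $p$. At the other primes it is bounded, and hence fixes a point of $\cB_p$.

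Prasad's formula \cite[Thm.~3.7]{Prasad} states that
\begin{equation}\label{eq:prasad}
|\chi(\Lambda_x)|=\frac N{2^n}\,Z_\ell(n)\prod_p\lambda_p(x_p).
\end{equation}
To put it in this form we have used three standard facts. The Euler--Poincar\'e measure on $\SU(n,1)$ is $N$ times Prasad's measure \cite[\S4]{BP}. A connected reductive group $M$ over $\F_p$ has $|M(\F_p)|\,p^{-\dim M/2}=|M(\F_p)|'\,p^{-\operatorname{rank}M/2}$, and $M_{x_p}$ and $\cM_p$ have the same absolute rank. Finally, the functional equations give
\begin{equation}\label{eq:fe}
f_j=\frac{2\,j!}{(2\pi)^{j+1}}\cdot\begin{cases}\zeta(j+1)&j\text{ odd},\\ D_\ell^{\,j+1/2}L_\ell(j+1)&j\text{ even}.\end{cases}
\end{equation}

\subsection{The index and the class number}

The \emph{genus} of $x$ is the set of coherent families $y$ with $y_p\in\hG(\Q_p)x_p$ for all $p$. Put
\[
X(x)=\bigoplus_p X_p(x_p),\qquad c(x)=[\cC:\cl X(x)].
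\]

\begin{prop}\label{prop:main}
For every coherent family $x$, the $\bG(\Q)$-orbits in the genus of $x$ are in bijection with $\cC/\cl X(x)$, and
\[
|\chi(\Gamma_x)|=\frac{eN}{2^n}\,\frac{Z_\ell(n)}{c(x)}\,\prod_p\frac{\lambda_p(x_p)}{\omega_p(x_p)}.
\]
\end{prop}

\begin{proof}
To a family $y=(g_px_p)$ in the genus, assign the class of $(\theta_p(g_p))_p$ in $X/X(x)$. Every class occurs. By Lemma~\ref{lem:orbits}, two families have the same class exactly when they are $\G(\Q_p)$-equivalent at every $p$. By strong approximation, that is, the density of $\G(\Q)$ in the finite adelic points of $\G$ \cite[Thm.~7.12]{PR}, this means that they are $\G(\Q)$-equivalent. Thus $X/X(x)$ is the set of $\G(\Q)$-orbits in the genus, and $\gamma\in\hG(\Q)$ acts on it as multiplication by $\theta(\gamma)$.

This has two consequences. First, the set of $\bG(\Q)$-orbits is $X/(\dv A\cdot X(x))=\cC/\cl X(x)$. Second, $\gamma\in\G(\Q)\widehat\Gamma_x$ if and only if $\theta(\gamma)\in X(x)$. So $\delta$ identifies $\widehat\Gamma_x/\Lambda_x$ with $A(x):=\dv^{-1}X(x)$.

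Now consider the commutative diagram with exact rows
\[
\begin{array}{ccccccccccc}
1&\to&\cO_\ell^\times&\to&\ell^\times&\to&I&\to&\cC&\to&1\\
&&\big\downarrow&&\big\downarrow{\scriptstyle\delta}&&\big\downarrow{\scriptstyle s}&&\big\downarrow&&\\
1&\to&E&\to&A(x)&\to&X(x)&\to&\cl X(x)&\to&1.
\end{array}
\]
Let $q_i$ be $|\coker|/|\ker|$ for the $i$th vertical map. The outer maps are between finite groups, so $q_1=1/e$ and $q_4=1/c(x)$. Since $s$ is injective, $q_3=\prod\omega_p(x_p)$. By the snake lemma, $q_2$ is defined and
\[
q_2=\frac{q_1q_3}{q_4}=\frac{c(x)}e\prod_p\omega_p(x_p).
\]
The second vertical map has kernel $\ell^\times\cap\Lambda_x$ and cokernel $\widehat\Gamma_x/\ell^\times\Lambda_x$. Their orders are those of the kernel of $\Lambda_x\to\Gamma_x$ and the index of its image. Hence $\chi(\Gamma_x)=\chi(\Lambda_x)/q_2$, and \eqref{eq:prasad} finishes the proof.
\end{proof}

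\subsection{Computing $\nu_\ell(n)$}\label{ss:nu}

Let $\cC_T$ be the quotient of $\cC/\cC^m$ by the classes of the ramified primes lying above $T$. The group $X(x)$ always contains $s(I)$, and by Lemma~\ref{lem:orbits} it contains $X_p$ for each ramified $p\in T$. If $x$ is optimal, meaning that every $x_p$ is, then these subgroups generate $X(x)$ by Lemma~\ref{lem:local}. So $c(x)\le|\cC_T|$, with equality for optimal $x$.

By Proposition~\ref{prop:main}, the least covolume of an arithmetic subgroup of $\bG(\Q)$ is therefore
\begin{equation}\label{eq:min}
\frac{eN}{2^n}\,\frac{Z_\ell(n)}{|\cC_T|}\,\prod_{p\in T}\rho_p ,
\end{equation}
and it is attained precisely by the groups $\Gamma_x$ with $x$ optimal.

Since $\rho_p>1$ for $p\in T$, this quantity increases strictly when $T$ is enlarged. By \S\ref{ss:forms}, the minimum over all $\G$ occurs only at $T=\emptyset$ if $n\not\equiv3\pmod4$. If $n\equiv3\pmod4$, it occurs only at singletons $T=\{p\}$, for which $\rho_p/|\cC_T|=\beta_p/h_{\ell,m}$. This proves the formulas for $\nu_\ell(n)$ in Theorems~\ref{thm:even} and~\ref{thm:odd}. Commensurability for even $n$ holds because $\G$ is then unique.

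\subsection{The smallest field}\label{ss:field}

Let $\ell_0=\Q(\sqrt{-3})$, let $\ell\ne\ell_0$, and put $t=D_\ell/3\ge4/3$. A reduced binary quadratic form of discriminant $-D_\ell$ has first coefficient $a\le\sqrt t$, and for each $a$ there are at most $a$ choices of the middle coefficient. Hence $h_{\ell,m}\le|\cC|\le t$.

For even $j\ge2$, the Euler product gives $L_\ell(j+1)>1/\zeta(3)$, and the alternating Dirichlet series gives $L_{\ell_0}(j+1)<1$. By \eqref{eq:fe}, replacing $\ell_0$ by $\ell$ multiplies $f_j$ by more than $t^{j+1/2}/\zeta(3)$. This exceeds $3$ when $j\ge4$. Therefore
\[
R:=\frac{Z_\ell(n)}{h_{\ell,m}\,Z_{\ell_0}(n)}>\frac{t^{3/2}}{\zeta(3)}\,3^{\lfloor n/2\rfloor-1}>3^{\lfloor n/2\rfloor-1}\ge1.
\]
If $n\not\equiv3\pmod4$, then $\nu_\ell(n)/\nu_{\ell_0}(n)=R>1$.

Suppose that $n\equiv3\pmod4$. Every field has $\beta\ge(2^m-1)/2$, and $\ell_0$ has $\beta\le\beta_3=(3^m-1)/2$. So $\nu_\ell(n)>\nu_{\ell_0}(n)$ as soon as $R>(3^m-1)/(2^m-1)$. For $m\ge4$ this follows from $R>3^{m-2}$. For $m=2$ and $D_\ell\ge7$ it follows from $(7/3)^{3/2}/\zeta(3)>8/3$. Only $n=3$ and $\ell=\Q(i)$ remain. Here $\beta=4$ for $\ell_0$ and $\beta=3/2$ for $\Q(i)$, so
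\[
\nu_{\ell_0}(3)=4\cdot\frac1{12}\cdot\frac29\cdot\frac1{120}=\frac1{1620},\qquad
\nu_{\Q(i)}(3)=\frac32\cdot\frac1{12}\cdot\frac12\cdot\frac1{120}=\frac1{1920}.
\]
This identifies the fields in Theorem~\ref{thm:smallest}.

\section{Counting multiplicities}\label{multiplicities}

\subsection{Isomorphism classes for a fixed group}

Let $\sigma$ be the automorphism of $\hG$ that conjugates matrix entries in an orthogonal basis of $V$. The group of $\Q$-automorphisms of $\G$ is $\bG(\Q)\rtimes\langle\sigma\rangle$.

Let $x$ and $y$ be optimal families, possibly for different groups. By Mostow--Prasad rigidity \cite{Rigidity}, an isomorphism $\Gamma_x\to\Gamma_y$ extends to an automorphism of $\PU(n,1)$. By Zariski density, this is a $\Q$-isomorphism of the algebraic groups. In particular the two sets $T$ agree. The isomorphism carries $\Lambda_x$, the preimage of $\Gamma_x$ in $\G(\Q)$, to $\Lambda_y$. It then carries $x$ to $y$, because $\Lambda_x$ is dense in $P_{x_p}$, whose only fixed point is the vertex $x_p$. So for fixed $T$ we must count the orbits of $\bG(\Q)\rtimes\langle\sigma\rangle$ on optimal families.

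By Lemma~\ref{lem:local}, these families form $2^{r_\ell}$ genera if $n$ is even and one genus if $n$ is odd. Each genus is stable under $\sigma$, since automorphisms preserve the types in the third row of the table. By Proposition~\ref{prop:main}, the $\bG(\Q)$-orbits in the genus of $x$ are labelled by $\cC_T$.

Conjugation inverts ideal classes, so $\cl\theta_p(\sigma g)=\cl\theta_p(g)^{-1}$. Thus $\sigma$ acts on the labels by $b\mapsto ab^{-1}$, where $a$ is the label of $\sigma x$. When $|\cC_T|$ is odd, this involution has exactly one fixed point, and the genus contributes $(|\cC_T|+1)/2$ isomorphism classes.

\subsection{Computing $\nb_\ell(n)$}

If $n\not\equiv3\pmod4$, then $T=\emptyset$ and $m$ is odd. So $|\cC_T|=h_{\ell,m}$ is odd, and we obtain the stated values of $\nb_\ell(n)$.

Let $n\equiv3\pmod4$ and $r_\ell=1$, and let $p$ be the ramified prime. By genus theory $|\cC|$ is odd, so $o_p=1$ and $|\cC_T|=h_{\ell,m}$ is odd for every $T$. It remains to see that a single prime attains the minimum $\beta$. If $p=2$, it is $p$. Otherwise $p\equiv3\pmod4$, and the inert primes are the primes that are nonresidues modulo $p$. As $\beta_q$ increases with the inert prime $q$, a tie would mean that
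\[
(q+1)(p^m-1)=2(q^{2m}-1),
\]
with $q$ the least positive nonresidue. For $q=2$ this fails modulo $8$, since $m$ is even. For odd $q$ it gives $q^{2m}\equiv-(q-1)/2\pmod p$. This is impossible, because $(q-1)/2$ is a residue and $-1$ is not.

Theorems~\ref{thm:even} and~\ref{thm:odd} are now proved. So is Theorem~\ref{thm:smallest}, since $\Q(\sqrt{-3})$ and $\Q(i)$ both have $r_\ell=|\cC|=1$.

\section{Theorem~\ref{thm:overall} and comparison with Deligne--Mostow volumes}\label{growth}

\subsection{Varying the dimension}

Put $w_n=eN2^{-n}Z_{\ell_0}(n)$ and $v_n=(4\pi)^nw_n/(n+1)!$. By \S\ref{ss:field} and the Chern--Gauss--Bonnet theorem, these are lower bounds for $|\chi|$ and for the volume in dimension $n$. For $n=9$ they are attained by a unique lattice. For $\ell_0$, the numbers $f_1,\dots,f_{10}$ are
\[
\tfrac1{12},\ \tfrac29,\ \tfrac1{120},\ \tfrac23,\ \tfrac1{252},\ \tfrac{14}3,\ \tfrac1{240},\ \tfrac{1618}{27},\ \tfrac1{132},\ \tfrac{3694}3 .
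\]
They give the stated value of $w_9\approx1.4\cdot10^{-10}$, and $v_9\approx3.0\cdot10^{-7}$. For $2\le n\le8$ they give $w_n>9\cdot10^{-10}$ and $v_n>10^{-6}$. Moreover,
\[
\frac{w_{n+2}}{w_n}>\frac{f_{n+1}f_{n+2}}4,\qquad
\frac{v_{n+2}}{v_n}=\frac{4\pi^2f_{n+1}f_{n+2}}{(n+1)(n+2)}.
\]
Both right-hand sides exceed $1$ at $n=8$. They increase from then on, since \eqref{eq:fe} gives $f_{j+2}/(j+2)>f_j/j$ for $j\ge9$. So both minima occur only at $n=9$.

For fixed $\ell$, the numbers $h_{\ell,m}$ are bounded, and $\beta\ge1$ grows at most exponentially in $n$. Hence $\nu_\ell(n+1)/\nu_\ell(n)\ge C^{-n}f_{n+1}$ for some constant $C$. Since $f_{n+1}\ge(n+1)!/(2\pi)^{n+2}$ by \eqref{eq:fe}, this completes the proof of Theorem~\ref{thm:overall}.

\subsection{A check in dimension three}

The following is not needed for the proofs, but it confirms the factor $\beta$ by an unrelated method. McMullen \cite{McMullen} computes the Euler characteristic of the Deligne--Mostow structure with weights $\alpha_i$ as
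\[
\sum_{\mathcal P}(-1)^{|\mathcal P|+1}(|\mathcal P|-3)!\prod_{B\in\mathcal P}\max\Bigl(0,\,1-\sum_{i\in B}\alpha_i\Bigr)^{|B|-1},
\]
where $\mathcal P$ runs over the partitions of the index set into at least three blocks.

For the weights $(1,1,1,1,1,1)/3$, the sum is $-6+10-5+\frac59=-\frac49$. The quotient by the symmetry group $S_6$ has $\chi=-1/1620$, matching $\nu_{\ell_0}(3)$. The formula of \cite{ES} gives $1/6480$ here.

For the weights $(1,1,1,1,1,3)/4$, the sum is $-6+10-\frac{35}8+\frac5{16}=-\frac1{16}$. The quotient by $S_5$ has $\chi=-1/1920$. The corresponding lattice, called $\mathcal C(A_4,4)$ in \cite{Deraux}, is nonuniform, arithmetic and associated with $\Q(i)$. It is therefore the minimal lattice of Theorem~\ref{thm:smallest} for $n=3$.

\end{document}
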